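\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Mirkovi\'c--Vilonen cycles and polytopes for an arbitrary form of a semisimple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kb}{\bar k}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple group over a field $k$ of characteristic zero, for
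instance the real form attached to any symmetric pair. We determine the MV
cycles of $G$ in which the $k$-points are dense: their Lusztig data are constant
on blocks prescribed by the Tits index. Intersection with the maximal split
torus is a bijection from their polytopes to the MV polytopes of a split
subgroup $G_0$ with the relative Weyl group. The bijection restricts to
irreducible representations and to convolution fibres. We deduce a character
formula, which is the twining character formula when $G$ is the quasi-split form
given by a Dynkin automorphism, and a comparison of tensor product
multiplicities for every Tits index.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a semisimple group and $\G$ its affine Grassmannian. Over an
algebraically closed field, the geometric Satake correspondence \cite{G,MV}
equips each irreducible representation $V(\lambda)$ of the dual group $G^\vee$
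with a basis of subvarieties of $\G$, the MV cycles. Anderson \cite{A} used their
moment polytopes to count weight and tensor product multiplicities. Kamnitzer
\cite{K1} described these polytopes and parametrized them by Lusztig data.

For a Dynkin automorphism $\sigma$, Hong \cite{H} proved that the
$\sigma$-invariant MV cycles and polytopes of $G$ correspond to those of
$G^\sigma$, and deduced Jantzen's twining character formula \cite{J}. Closely
related results are due to Naito and Sagaki \cite{NS}. Hong and Shen \cite{HS}
obtained a version for tensor invariants, and Hong, Shen and Weng \cite{HSW}
study MV cycles in twisted affine Grassmannians. All these works concern diagram
automorphisms, that is, Satake diagrams without black nodes. For a general
symmetric pair, Nadler \cite{N} constructed a dual group from the real points of
$\G$ for the associated real form, using the real points of semi-infinite
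orbits. This raises the question of which MV cycles are visible over $\R$, and
what their polytopes are. When the real form is inner, the Galois group acts
trivially on the Dynkin diagram, so folding cannot give the answer.

In this paper we answer the question for every form of $G$ over every field $k$
of characteristic zero. Call an MV cycle \emph{rational} if its $k$-points are
Zariski dense in it. Let $S$ be a maximal $k$-split torus of $G$. Let
$G_0\supset S$ be a split subgroup whose roots are the indivisible relative roots
(Section \ref{split}).

\begin{mainthm}
\begin{enumerate}
\item An MV cycle with top vertex in $X_*(S)$ is rational if and only if its
Lusztig datum along an adapted reduced word vanishes at the black letters and is
constant on the white letters of each block.
\item The map $P\mapsto P\cap (X_*(S)\otimes\R)$ is a bijection from the
polytopes of rational MV cycles onto the MV polytopes of $G_0$.
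\item For dominant $\lambda\in X_*(S)$, the rational MV cycles in $V(\lambda)$
correspond to the MV basis of the irreducible $G_0^\vee$-module of highest weight
$\lambda$. The rational components of top dimension of a convolution fibre are
counted by the corresponding tensor product multiplicity of $G_0^\vee$.
\end{enumerate}
\end{mainthm}

Hong's bijection is the quasi-split case. The theorem also gives foldings that
come from no automorphism. For example, the MV polytopes of types $F_4$ and $G_2$
sit inside those of type $E_8$, compatibly with all changes of reduced word.

The proof has two steps. First, we parametrize cycles by products of elements of
relative root groups. This is a relative version of Kamnitzer's parametrization,
which rests on the twist map of Berenstein and Zelevinsky \cite{BZ1}; we use it in
the form of a gallery of flags, as Goncharov and Shen do \cite{GS}. Factorizations
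of this kind also appear in the work of Guichard and Wienhard \cite{GW} on
positivity. Second, semicontinuity gives an inequality between the vertices of a
polytope for $G$ and those of a polytope for $G_0$. Summing over all polytopes of
a given weight shows that it is an equality. Thus no rank two formula for
relative root groups is needed.

One motivation for folding is the saturation conjecture of Kapovich and Millson
\cite{KM} for simply-laced groups, recently proved in type $D$ \cite{O}. We do not
settle it in type $E$. For such groups our results give only lower bounds for the
multiplicities at weights supported on the white nodes of a Tits index.

\section{The Tits index}

\subsection{Notations}\label{notation}
Let $k$ be a field of characteristic zero with algebraic closure $\kb$. Let $G$
be a connected semisimple group over $k$ with Lie algebra $\g$. Isogenies do not
affect MV cycles up to translation, so we take $G$ adjoint. Let $S$ be a maximal
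$k$-split torus and $M$ its centralizer. Let $Q=MU$ and $Q^-=MU^-$ be opposite
minimal parabolic $k$-subgroups.

Choose a maximal $k$-torus $T\supset S$, and a Borel subgroup $B=TN\subset Q$ over
$\kb$. Let $\alpha_i$, $i\in I$, be the simple roots, and $y_i$ the root
homomorphism for $-\alpha_i$. Let $W$ be the Weyl group, $w_0$ its longest
element, and $\ell$ the length of $w_0$. We write $N^-$ for the group opposite to
$N$, and $N_M=N\cap M$, $N_M^-=N^-\cap M$. For $w\in W$ put $N_w=wNw^{-1}$. For
coweights, $\nu\le_w\mu$ means that $w^{-1}(\mu-\nu)$ is a sum of positive
coroots.

Let $I_0\subset I$ be the set of $i$ with $\alpha_i|_S=0$. These are the
\emph{black} nodes, and the others are \emph{white}. The white nodes fall into
classes $\eta$ according to the restriction $\alpha_\eta=\alpha_i|_S$. The
$\alpha_\eta$ are the simple relative roots, and they form a basis of $X^*(S)$.
Let $\varpi_\eta\in X_*(S)$ be the dual basis and $\alpha_\eta^\vee\in X_*(S)$ the
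relative coroots. Then $\langle\varpi_\eta,\alpha_i\rangle$ is $1$ for $i\in\eta$
and $0$ otherwise.

Let $L_\eta\supset M$ be the Levi subgroup with simple roots $I_0\cup\eta$. Let
$W_\eta$ and $W_M$ be the Weyl groups of $L_\eta$ and $M$ over $\kb$, with longest
elements $w_\eta$ and $w_M$. Put $s_\eta=w_\eta w_M$. The following facts are
standard; see \cite[\S\S5--6]{BT} and \cite[\S5]{L}. The $s_\eta$ generate a
subgroup $W_0\subset W$, which acts faithfully on $X_*(S)$ as the relative Weyl
group, with the $s_\eta$ as simple reflections. Each element of $W_0$ permutes the
black simple roots. Lengths in $W$ add along reduced expressions in the $s_\eta$,
and the longest element of $W_0$ is $w_0w_M$. We have the Bruhat decomposition
$G(k)=\bigsqcup_{w\in W_0}Q(k)\dot wQ(k)$. For $w\in W_0$ put
$U_w=\dot wU\dot w^{-1}$. Then $U_w\subset N_{wv}$ for all $v\in W_M$.

The group $U_\eta^-=U^-\cap L_\eta$ has Lie algebra
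$\g_{-\alpha_\eta}\oplus\g_{-2\alpha_\eta}$, where the second summand may be zero.
Put
\[
 \Omega_\eta=U^-\cap Q\dot s_\eta Q .
\]
This is the open subset of $U_\eta^-$ cut out by the open Bruhat cell of $L_\eta$.
The Bruhat decomposition of $L_\eta(k)$ gives
\begin{equation}\label{aniso}
 \Omega_\eta(k)=U_\eta^-(k)\setminus\{1\}.
\end{equation}
Note that \eqref{aniso} is usually false over $\kb$.

\subsection{The split subgroup $G_0$}\label{split}
The next lemma is a variant of \cite[Th\'eor\`eme 7.2]{BT}, with indivisible roots
in place of non-multipliable ones.

\begin{lem}
There is a split adjoint $k$-subgroup $G_0\subset G$ with maximal torus $S$,
simple roots $\alpha_\eta$ and simple coroots $\alpha_\eta^\vee$.
\end{lem}

\begin{proof}
Choose $0\ne e_\eta\in\g_{\alpha_\eta}$ over $k$. The graded Jacobson--Morozov
theorem gives a $k$-homomorphism $SL_2\to L_\eta$ whose differential has the
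triple $(e_\eta,h_\eta,f_\eta)$ as image of the standard basis, with
$f_\eta\in\g_{-\alpha_\eta}$. Its diagonal cocharacter is defined over $k$ and
commutes with $S$, so it takes values in $S$. It lies in the derived group of
$L_\eta$ and pairs to $2$ with $\alpha_\eta$, so it is $\alpha_\eta^\vee$.

For $\eta\ne\zeta$ we have $[e_\eta,f_\zeta]=0$, because
$\alpha_\eta-\alpha_\zeta$ is not a relative root. The Serre relations then follow
from the representation theory of $\mathfrak{sl}_2$. So the $e_\eta$ and $f_\eta$
generate a split semisimple subalgebra with Cartan matrix
$(\langle\alpha_\eta^\vee,\alpha_\zeta\rangle)$. Let $G_0$ be the corresponding
subgroup. It is adjoint because the $\alpha_\eta$ generate $X^*(S)$.
\end{proof}

The Weyl group of $G_0$ is $W_0$, and we take all representatives $\dot w$,
$w\in W_0$, in $G_0(k)$. The positive and negative root subgroups of $G_0$ lie in
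$U$ and $U^-$ respectively. For $b\neq0$, the element $\exp(bf_\eta)$ lies in
$\Omega_\eta$.

\section{MV cycles and MV polytopes over $k$}

\subsection{Rational points of the affine Grassmannian}
Put $\Oo=\kb[[t]]$, $\K=\kb((t))$, $\Oo_k=k[[t]]$ and $\K_k=k((t))$. The affine
Grassmannian $\G$ is defined over $k$, and $\G(\kb)=G(\K)/G(\Oo)$. A coweight $\mu$
gives a point $t^\mu\in\G$, with $G(\Oo)$-orbit $\G^\mu$. We denote the base point
by $o=t^0$.

Put $S_w^\mu=N_w(\K)t^\mu$. For $x\in\G(\kb)$ and $w\in W$, define $\mu_w(x)$ by
$x\in S_w^{\mu_w(x)}$. If $Z\subset\G$ is an irreducible subvariety, then all the
$\mu_w$ are constant on a dense open subset $Z^\circ$, with values $\mu_w(Z)$.
Since $\overline{S_w^\mu}=\bigsqcup_{\nu\le_w\mu}S_w^\nu$, we have
\begin{equation}\label{semi}
 \mu_w(x)\le_w\mu_w(Z)\qquad\text{for all }x\in Z,\ w\in W.
\end{equation}

\begin{lem}\label{iwasawa}
Every point of $\G(k)$ lies in $U(\K_k)t^\mu$ for some $\mu\in X_*(S)$.
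\end{lem}

\begin{proof}
Let $\xi=\sum_\eta\varpi_\eta$. The map $x\mapsto\lim_{z\to0}\xi(z)x$ is Galois
equivariant, takes values in the affine Grassmannian of $M$, and has the
$U(\K)$-orbits as fibres. The $M(\Oo)$-orbit of $t^\mu$ maps canonically onto the
variety of parabolic subgroups of $M$ of type $\mu$. Since $M$ has no proper
parabolic $k$-subgroup, the limit of a $k$-point $x$ is $t^\mu$ with $\mu$ central
in $M$. This $\mu$ is Galois invariant, so it lies in $X_*(S)$. Finally,
$t^{-\mu}x=\exp(v)o$ for a unique
$v\in\operatorname{Lie}U\otimes t^{-1}\kb[t^{-1}]$, and uniqueness shows that $v$
is defined over $k$.
\end{proof}

\subsection{MV cycles and MV polytopes}
An \emph{MV cycle} is an irreducible component $Z$ of some
$\overline{S_e^{\lambda}\cap S_{w_0}^{\nu}}$ over $\kb$. Its \emph{MV polytope} is
\[
 P(Z)=\Conv\bigl(\mu_w(Z):w\in W\bigr).
\]
It is the intersection, over $w\in W$, of the real cones $\{p\le_w\mu_w(Z)\}$. We
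call $\mu_e$ and $\mu_{w_0}$ the top and bottom vertices. The edge lengths
$\varepsilon_i$ and $\varepsilon_i^*$ at these vertices are defined by
\[
 \mu_e-\mu_{s_i}=\varepsilon_i\alpha_i^\vee,\qquad
 \mu_{s_iw_0}-\mu_{w_0}=\varepsilon_i^*\alpha_i^\vee .
\]
Let $\bi=(i_1,\dots,i_\ell)$ be a reduced word for $w_0$, and put
$v_p=s_{i_1}\cdots s_{i_p}$. The \emph{$\bi$-Lusztig datum} $(n_p)\in\N^\ell$ of a
point, a cycle or a polytope is defined by
$\mu_{v_{p-1}}-\mu_{v_p}=n_pv_{p-1}\alpha_{i_p}^\vee$. Let $A^\bi(n)$ be the set of
points of $S_e^0$ with $\bi$-Lusztig datum $n$.

We use the following results of \cite{A,K1,K2,MV}; see also \cite{BZ2}. They are
stated there over $\C$, and hold over $\kb$ by the Lefschetz principle.

\begin{enumerate}
\item[(F1)] The set $A^\bi(n)$ is irreducible. The map
$n\mapsto\overline{A^\bi(n)}$ is a bijection from $\N^\ell$ onto the MV cycles with
top vertex $0$.
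\item[(F2)] A positive integer multiple of an MV polytope is an MV polytope. Let
$W_J$ be a standard parabolic subgroup, and $w$ the shortest element of $wW_J$.
Then $w^{-1}$ carries the face $\Conv(\mu_{wv}:v\in W_J)$ of an MV polytope to an MV
polytope of the corresponding Levi subgroup.
\item[(F3)] Let $\lambda$ be dominant and $Z$ an MV cycle with top vertex
$\lambda$. The three conditions
\[
 Z\subset\overline{\G^\lambda},\qquad P(Z)\subset\Conv(W\lambda),\qquad
 \varepsilon_i(Z)\le\langle\lambda,\alpha_i\rangle\ \text{ for all }i
\]
are equivalent. The cycles which satisfy them and have bottom vertex $\nu$ form a
basis of the weight space $V(\lambda)_\nu$.
\item[(F4)] For dominant $\lambda,\mu,\nu$, consider the convolution fibre
\[
 F_{\lambda\mu}^\nu=\overline{\G^\lambda}\cap t^\nu\,\overline{\G^{-w_0\mu}}.
\]
It has dimension at most $\langle\lambda+\mu-\nu,\rho\rangle$. Its components of
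that dimension are the MV cycles with top vertex $\lambda$ and bottom vertex
$\nu-\mu$ such that $\varepsilon_i\le\langle\lambda,\alpha_i\rangle$ and
$\varepsilon_i^*\le\langle\mu,\alpha_i\rangle$ for all $i$. Their number is the
multiplicity $c_{\lambda\mu}^\nu(G^\vee)$ of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$.
\end{enumerate}

The polytope $\Conv(W\lambda)$ is an MV polytope, with Lusztig datum
$n_p=\langle\lambda,\alpha_{i_p}\rangle$. The lowest weight of $V(\lambda)$ has
multiplicity one, so (F3) has the following consequence.

\begin{enumerate}
\item[(F5)] An MV polytope contained in $\Conv(W\lambda)$, with top vertex
$\lambda$ and bottom vertex $w_0\lambda$, equals $\Conv(W\lambda)$.
\end{enumerate}

\subsection{Lusztig datum}
Fix a reduced word $\bj=(\eta_1,\dots,\eta_r)$ for the longest element of $W_0$.
Put $z_a=s_{\eta_1}\cdots s_{\eta_a}$ and
$\beta_a^\vee=z_{a-1}\alpha_{\eta_a}^\vee$. For $n\in\N^r$ put
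\[
 \mu_a(n)=-\sum_{b\le a}n_b\beta_b^\vee\in X_*(S)\qquad(0\le a\le r).
\]
Concatenate reduced words for $s_{\eta_1},\dots,s_{\eta_r}$, called the
\emph{blocks}, and then a reduced word for $w_M$. The result is a reduced word $\bi$
for $w_0$, which we call \emph{adapted} to $\bj$. The letters of the $a$-th block
lie in $I_0\cup\eta_a$. Define $\tilde n\in\N^\ell$ to be $n_a$ at every white
letter of the $a$-th block, and $0$ at every black letter of $\bi$. We call such a
datum \emph{block-constant}, and put $Z(n)=\overline{A^\bi(\tilde n)}$.

On the $a$-th block, the entries of $\tilde n$ are
$\langle n_a\varpi_{\eta_a},\alpha_{i_p}\rangle$. So their contribution to the
vertices telescopes to
$z_{a-1}(s_{\eta_a}-1)n_a\varpi_{\eta_a}=-n_a\beta_a^\vee$. Hence the points of
$A^\bi(\tilde n)$ have $\mu_{z_a}=\mu_a(n)$ and $\mu_{w_0}=\mu_r(n)$.

Let $u=(u_1,\dots,u_r)$ with $u_a\in\Omega_{\eta_a}(\K)$. Then $u_1\cdots u_r$ lies
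in the open cell $U\dot z_rQ$. So there is a unique $g\in U(\K)$ with
$u_1\cdots u_r\in g\dot z_rQ(\K)$, and we put
\[
 x(u)=g^{-1}o .
\]
Define
\[
 R_\eta(n)=t^{-n\varpi_\eta}\,\Omega_\eta(\Oo)\,t^{n\varpi_\eta}\subset U_\eta^-(\Oo),
 \qquad R(n)=\prod_{a=1}^rR_{\eta_a}(n_a).
\]
Here $\Omega_\eta(\Oo)$ consists of the elements of $U_\eta^-(\Oo)$ whose reduction
modulo $t$ lies in $\Omega_\eta$. The set $R(n)$ is stable under conjugation by
$m\in M(\Oo)$, and $x(mum^{-1})=m\,x(u)$.

\begin{lem}\label{vertices}
If $u\in R(n)$, then $x(u)\in U_{z_a}(\K)t^{\mu_a(n)}$ for all $a$. In particular
$\mu_{z_av}(x(u))=\mu_a(n)$ for all $v\in W_M$.
\end{lem}

\begin{proof}
The open cell of $L_\eta$ is the direct product of $U\cap L_\eta$, $\dot s_\eta M$
and $U\cap L_\eta$. So $\Omega_\eta(\Oo)\subset U(\Oo)\dot s_\eta M(\Oo)U(\Oo)$.
Conjugating, we get
\[
 R_\eta(n)\subset U(\K)\,t^{-n\alpha_\eta^\vee}\dot s_\eta M(\Oo)\,U(\K).
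\]
Since lengths add, it follows that
\begin{equation}\label{bruhat}
 u_1\cdots u_a\in g_a\,t^{\mu_a(n)}\dot z_aM(\Oo)U(\K)
 \quad\text{for some }g_a\in U(\K).
\end{equation}
Also $u_{a+1}\cdots u_r\in U\dot z_a^{-1}\dot z_rQ$, so
$u_1\cdots u_r\in g_aU_{z_a}\dot z_rQ$. Now
$U_{z_a}=(U_{z_a}\cap U)(U_{z_a}\cap U^-)$, and $U^-$ fixes the coset $\dot z_rQ$.
Hence $g^{-1}g_a\in U_{z_a}(\K)$. The $u_b$ lie in $G(\Oo)$, so
$x(u)=g^{-1}u_1\cdots u_a\,o$. By \eqref{bruhat} this point lies in
$U_{z_a}(\K)t^{\mu_a(n)}$.
\end{proof}

\begin{lem}\label{onto}
Every point of $U(\K_k)o$ equals $x(u)$ for some
$u_a\in U_{\eta_a}^-(\Oo_k)\setminus\{1\}$.
\end{lem}

\begin{proof}
Write the point as $g^{-1}o$ with $g\in U(\K_k)$. We are free to multiply $g$ on the
left by an element of $U(k)$. Since $G/Q$ is projective, the points $g\dot z_aQ$
are $\Oo_k$-points of $G/Q$, and their reductions are $k$-points. The $U$-orbit of a
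$k$-point is a Schubert cell. Its closure contains the base point, so it meets the
open set $U^-Q/Q$. Since $U(k)$ is dense in $U$, we may assume that all these
reductions lie in $U^-Q/Q$.

Then $g\dot z_aQ=q_aQ$ with $q_a\in U^-(\Oo_k)$ and $q_0=1$. The element
$u_a=q_{a-1}^{-1}q_a$ lies in $U^-\cap Q\dot s_{\eta_a}Q$, so it is a non-trivial
element of $U^-_{\eta_a}(\Oo_k)$. Finally $u_1\cdots u_rQ=g\dot z_rQ$, so
$x(u)=g^{-1}o$.
\end{proof}

\begin{rem}\label{splitcase}
The two lemmas apply in particular to a split group over $\kb$. There
$R_i(n)=\{y_i(b):\val b=n\}$, and they say that $x(R(n))$ is exactly the set of
points of $S_e^0$ with Lusztig datum $n$. This is Kamnitzer's parametrization
\cite{K1}. We shall use it both for $G_{\kb}$ and for $G_0$.
\end{rem}

\begin{prop}\label{suff}
The cycle $Z(n)$ is the closure of $x(R(n))$. It is defined and unirational over
$k$; in particular it is rational in the sense of the introduction.
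\end{prop}

\begin{proof}
The cell $U\dot z_rQ$ is the non-vanishing locus of a matrix coefficient $\Delta$
which is semi-invariant under $Q^-\times Q$ after translation by $\dot z_r$. By
\eqref{bruhat}, $\val\Delta(u_1\cdots u_r)$ is constant on $R(n)$. The entries of
$g^{\pm1}$ in a faithful representation are regular functions of $u_1\cdots u_r$
divided by a power of $\Delta$. So $g$ has poles of bounded order, and $x(u)$ is a
morphism, defined over $k$, of a sufficiently long jet of $u$. These jets form an
open subset of an affine space over $k$. Hence $x(R(n))$ is irreducible, with
closure unirational over $k$. By Lemma \ref{vertices} it lies in
$S_e^0\cap S_{w_0}^{\mu}$, where $\mu=\mu_r(n)$. Since $Z(n)$ is a component of the
closure of this intersection, it remains to show that
$A^\bi(\tilde n)\subset x(R(n))$.

Let $x\in A^\bi(\tilde n)$. By Remark \ref{splitcase}, $x=\gamma^{-1}o$, where
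$\gamma\in N(\K)$ satisfies
\[
 y:=y_{i_1}(b_1)\cdots y_{i_\ell}(b_\ell)\in\gamma\,\dot w_0B(\K),
 \qquad \val b_p=\tilde n_p .
\]
Let $\pi_a$ be the product of the factors in the $a$-th block, and write
$\eta=\eta_a$. Conjugation by $t^{n_a\varpi_\eta}$ turns all the $b_p$ of this block
into units. So the conjugate of $\pi_a$ lies in
$(N^-\cap L_\eta)(\Oo)=U_\eta^-(\Oo)N_M^-(\Oo)$, and its reduction lies in
$Bs_\eta B\subset Q\dot s_\eta Q$. Therefore $\pi_a\in R_\eta(n_a)M(\Oo)$. The factors
after the last block lie in $M(\Oo)$. Moving all the elements of $M(\Oo)$ to the
right, we obtain $y\in u_1\cdots u_rM(\Oo)$ with $u\in R(n)$.

Write $\gamma=gh$ with $g\in U(\K)$ and $h\in N_M(\K)$. Then
$u_1\cdots u_rQ=g\dot z_rQ$, so $x=h^{-1}x(u)$. Lemma \ref{vertices} now gives
$x\in U^-(\K)h^{-1}t^\mu$. Since $\mu_{w_0}(x)=\mu$, the point $h^{-1}t^\mu$ lies in
both $N_M(\K)t^\mu$ and $N_M^-(\K)t^\mu$. These orbits meet only in $t^\mu$. As $\mu$
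is central in $M$, we get $h\in M(\Oo)$. Thus $x=x(h^{-1}uh)\in x(R(n))$.
\end{proof}

For an MV polytope $P$, let
\[
 F_a(P)=\Conv(\mu_{z_{a-1}v}:v\in W_{\eta_a})
\]
be the face corresponding to the $a$-th block.

\begin{cor}\label{faces}
We have $\mu_{z_av}(Z(n))=\mu_a(n)$ for all $v\in W_M$. The face $F_a(P(Z(n)))$ is a
translate of $z_{a-1}\Conv(W_{\eta_a}n_a\varpi_{\eta_a})$.
\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{vertices} and Proposition \ref{suff}. By
(F2), $z_{a-1}^{-1}F_a$ is an MV polytope for $L_{\eta_a}$. Compute its Lusztig datum
along the $a$-th block followed by a reduced word for $w_M$. It is $n_a$ at the white
letters and $0$ at the black ones, where for the final letters we use the first
statement. This is also the datum of $\Conv(W_{\eta_a}n_a\varpi_{\eta_a})$, and (F1)
applies.
\end{proof}

Translation by $t^\mu$ is defined over $k$ for $\mu\in X_*(S)$. By Lemma
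\ref{iwasawa}, every rational MV cycle is such a translate of one with top vertex
$0$.

\begin{thm}\label{criterion}
Let $Z$ be an MV cycle with top vertex $0$, and let $\bi$ be any adapted word. The
following are equivalent:
\begin{enumerate}
\item $Z$ is rational;
\item $Z^\circ$ contains a $k$-point;
\item the $\bi$-Lusztig datum of $Z$ is block-constant.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Proposition \ref{suff}. Let
$x\in Z^\circ$ be a $k$-point. Since $\mu_e(x)=0$, Lemmas \ref{iwasawa} and
\ref{onto} give $x=x(u)$ with $1\ne u_a\in U^-_{\eta_a}(\Oo_k)$. Write
$u_a=\exp(v'_a+v''_a)$ with $v_a'\in\g_{-\alpha_{\eta_a}}\otimes\Oo_k$ and
$v''_a\in\g_{-2\alpha_{\eta_a}}\otimes\Oo_k$. Put
\[
 m_a=\min\bigl(\val v'_a,\ \tfrac12\val v''_a\bigr)\in\tfrac12\N .
\]

Pass to the uniformizer $\tau=t^{1/2}$. The element
$\tau^{2m_a\varpi_{\eta_a}}u_a\tau^{-2m_a\varpi_{\eta_a}}$ is integral, and its
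reduction is a non-trivial $k$-point of $U_{\eta_a}^-$. By \eqref{aniso} this
reduction lies in $\Omega_{\eta_a}$. So $u\in R(2m)$ with respect to $\tau$. Hence the
image $x'$ of $x$ in the affine Grassmannian for $\tau$ lies in $Z(2m)$.

We have $\mu_w(x')=2\mu_w(x)=2\mu_w(Z)$ for all $w\in W$. Put $P=2P(Z)$ and
$P'=P(Z(2m))$. Both are MV polytopes, by (F2), and \eqref{semi} gives $P\subset P'$.
By Lemma \ref{vertices} and Corollary \ref{faces}, they have the same vertices
$\mu_{z_av}$ for all $a$ and all $v\in W_M$.

The faces $F_a(P)$ and $F_a(P')$ maximize the same linear form and share the vertex
$\mu_{z_{a-1}}$. So $F_a(P)\subset F_a(P')$. They also share the opposite vertex
$\mu_{z_aw_M}$. By (F2), Corollary \ref{faces}, and (F5) for $L_{\eta_a}$, the two
faces are equal. Therefore $P$ and $P'$ have the same $\bi$-Lusztig datum. So the
datum of $Z$ is $m_a$ at the white letters of the $a$-th block and $0$ at all black
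letters. This proves (3), and shows that the $m_a$ are integers.
\end{proof}

Condition (1) does not involve $\bi$. So for \emph{every} $\bj$, the map
$n\mapsto Z(n)$ is a bijection from $\N^r$ onto the rational MV cycles with top vertex
$0$. We call $n$ the $\bj$-datum of $Z(n)$.

\subsection{The bijection with MV cycles (polytopes) for $G_0$}
Put $\mathfrak s=X_*(S)\otimes\R$. The affine Grassmannian of $G_0$ embeds in $\G$.
Let $Z_0(n)$ be the MV cycle of $G_0$ with top vertex $0$ and $\bj$-Lusztig datum $n$.

\begin{thm}\label{main}
For all $n\in\N^r$ we have $Z_0(n)\subset Z(n)$, and
\[
 \mu_w(Z(n))=\mu_w(Z_0(n))\quad(w\in W_0),\qquad
 P(Z(n))\cap\mathfrak s=P(Z_0(n)).
\]
Hence $P\mapsto P\cap\mathfrak s$ is a bijection from the polytopes of rational MV
cycles of $G$ onto the MV polytopes of $G_0$. It preserves the top and bottom
vertices.
\end{thm}

\begin{proof}
The parameter set $R(n)$ for $G_0$ is contained in the one for $G$, and the two maps
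$x$ agree on it. So $Z_0(n)\subset Z(n)$, by Remark \ref{splitcase} and Proposition
\ref{suff}. For $w\in W_0$, the semi-infinite orbit of $G_0$ attached to $w$ and $\mu$
lies in $U_w(\K)t^\mu\subset S_w^\mu$. So \eqref{semi}, applied to a general point of
$Z_0(n)$, gives
\begin{equation}\label{ineq}
 \mu_w(Z_0(n))\le_w\mu_w(Z(n))\qquad(w\in W_0).
\end{equation}

Fix $w\in W_0$ and a possible bottom vertex $\nu$. Let $D$ be the finite set of
$n\in\N^r$ with $\mu_r(n)=\nu$. Choose a reduced word $\bj'$ for the longest element
of $W_0$ whose first $a$ letters form a reduced word for $w$. Define $\mu'_b$ and $D'$
from $\bj'$ as we defined $\mu_b$ and $D$ from $\bj$.

Let $\phi(n)$ be the $\bj'$-datum of $Z(n)$, and let $\phi_0(n)$ be the $\bj'$-Lusztig
datum of $Z_0(n)$. By Theorem \ref{criterion}, applied to both words, $\phi$ is a
bijection $D\to D'$. By (F1) for $G_0$, so is $\phi_0$. Therefore
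\[
 \sum_{n\in D}\mu_w(Z(n))=\sum_{n\in D}\mu'_a(\phi(n))
 =\sum_{n'\in D'}\mu'_a(n')
 =\sum_{n\in D}\mu'_a(\phi_0(n))=\sum_{n\in D}\mu_w(Z_0(n)).
\]
By \eqref{ineq}, the differences $\mu_w(Z(n))-\mu_w(Z_0(n))$ lie in a cone containing
no line. Their sum is zero, so each of them is zero.

It follows that $P(Z_0(n))\subset P(Z(n))\cap\mathfrak s$. For the converse, choose a
$W$-invariant inner product. A vector $\xi\in\mathfrak s$ which is dominant for $G_0$
is dominant for $G$. So every $p\in P(Z(n))$ satisfies
$(p,w\xi)\le(\mu_w(Z_0(n)),w\xi)$ for all such $\xi$ and all $w\in W_0$. Inside
$\mathfrak s$, these inequalities define $P(Z_0(n))$. The last assertions follow from
Theorem \ref{criterion} and (F1), after translating by $X_*(S)$.
\end{proof}

Since $\phi=\phi_0$, we obtain a statement about Lusztig's piecewise linear maps which
does not mention the field.

\begin{cor}
For every Tits index, the Lusztig transform between two adapted words preserves
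block-constant data. On these data it is the Lusztig transform of $G_0$.
\end{cor}

\subsection{The highest weight case}

\begin{lem}\label{edges}
Let $Z$ be a rational MV cycle and $Z_0$ the corresponding cycle of $G_0$. Then
$\varepsilon_i(Z)=\varepsilon_i^*(Z)=0$ for $i\in I_0$. For $i\in\eta$ we have
$\varepsilon_i(Z)=\varepsilon_\eta(Z_0)$ and
$\varepsilon_i^*(Z)=\varepsilon_\eta^*(Z_0)$.
\end{lem}

\begin{proof}
The claim for $i\in I_0$ is the first part of Corollary \ref{faces} with $a=0$ and
$a=r$. By Theorem \ref{main}, $Z$ and $Z_0$ have the same $\bj$-datum $n$ for every
$\bj$. Choose $\bj$ with $\eta_1=\eta$. Then $\varepsilon_\eta(Z_0)=n_1$, and $F_1$ is
a translate of $\Conv(W_\eta n_1\varpi_\eta)$. Its edge at the top vertex in direction
$\alpha_i^\vee$ has length $n_1$ for each $i\in\eta$.

Next choose $\bj$ with $\beta_r^\vee=\alpha_\eta^\vee$. Then
$\varepsilon_\eta^*(Z_0)=n_r$. The element $z_{r-1}$ maps the simple roots of
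$L_{\eta_r}$ to those of $L_\eta$, preserving colours. So $F_r$ is a translate of
$\Conv(W_\eta n_r\varpi_\eta)$. Its bottom vertex is $\mu_{w_0}$, and the edge there
in direction $\alpha_i^\vee$ has length $n_r$ for each $i\in\eta$.
\end{proof}

Let $V_0(\lambda)$ be the irreducible representation of $G_0^\vee$ with highest weight
$\lambda$.

\begin{thm}\label{highest}
Let $\lambda,\mu,\nu\in X_*(S)$ be dominant.
\begin{enumerate}
\item The bijection of Theorem \ref{main} restricts to a bijection, preserving
weights, from the rational MV cycles in $V(\lambda)$ onto the MV cycles in
$V_0(\lambda)$.
\item Among the components of $F_{\lambda\mu}^\nu$ of dimension
$\langle\lambda+\mu-\nu,\rho\rangle$, exactly $c_{\lambda\mu}^\nu(G_0^\vee)$ have dense
$k$-points.
\end{enumerate}
\end{thm}

\begin{proof}
For $\kappa\in X_*(S)$, the pairing $\langle\kappa,\alpha_i\rangle$ is $0$ if
$i\in I_0$, and is $\langle\kappa,\alpha_\eta\rangle$ if $i\in\eta$. So by Lemma
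\ref{edges}, a rational cycle $Z$ satisfies the inequalities of (F3), or of (F4), if and
only if $Z_0$ satisfies the corresponding inequalities for $G_0$.
\end{proof}

\section{Character formula}

Let $\mathrm{rat}(\lambda,\nu)$ be the number of rational MV cycles in the weight space
$V(\lambda)_\nu$. Let $\ell_0$ be the length function of $W_0$, and put
$\rho_0=\sum_\eta\varpi_\eta$. Theorem \ref{highest}, the Weyl character formula for
$G_0^\vee$, and (F4) give the following.

\begin{cor}\label{char}
For dominant $\lambda,\mu,\nu\in X_*(S)$ we have
\[
 \sum_{\kappa}\mathrm{rat}(\lambda,\kappa)\,e^\kappa=
 \frac{\sum_{w\in W_0}(-1)^{\ell_0(w)}e^{w(\lambda+\rho_0)}}
      {\sum_{w\in W_0}(-1)^{\ell_0(w)}e^{w\rho_0}},
 \qquad
 c_{\lambda\mu}^\nu(G_0^\vee)\le c_{\lambda\mu}^\nu(G^\vee).
\]
\end{cor}

We end with three special cases.

\emph{Dynkin automorphisms.} Take $k=\C((s))$, and let $G$ be the quasi-split form on
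which the Galois group acts through $\sigma$. There are no black nodes, and the classes
$\eta$ are the $\sigma$-orbits. By \cite[\S3.3]{H}, the block-constant data are those of
the $\sigma$-invariant MV polytopes. So Theorem \ref{main} is Hong's bijection. By
\cite[\S4]{H}, $\mathrm{rat}(\lambda,\kappa)$ is the trace of $\sigma$ on
$V(\lambda)_\kappa$, and the formula in Corollary \ref{char} is the twining character
formula.

\emph{Symmetric pairs.} Take $k=\R$, so that the Tits index is the Satake diagram of a
symmetric pair. An MV cycle $Z$ is rational exactly when its real points have real
dimension $\dim_\C Z$. Thus Theorems \ref{criterion} and \ref{main} classify the MV
cycles with real locus of full dimension, and their polytopes, for every symmetric pair.
The variety $F_{\lambda\mu}^\nu$ parametrizes triangles in the building with two fixed
vertices and bounded side lengths. Theorem \ref{highest} counts its components of top
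dimension whose real locus has full dimension.

\emph{Inner forms.} The following indices from \cite{T} involve no diagram automorphism.
We use Bourbaki's numbering, and $D$ is a central division algebra of degree $d$.
\[
\begin{array}{lll}
 \text{form}&\text{white nodes}&\text{type of }G_0\\ \hline
 PGL_n(D)&d,2d,\dots,(n-1)d&A_{n-1}\\
 E_{6(-26)}&1,6&A_2\\
 E_{7(-25)}&1,6,7&C_3\\
 E_{7(-5)}&1,3,4,6&F_4\\
 E_{8(-24)}&1,6,7,8&F_4\\
 E_{8,2}^{78}&7,8&G_2
\end{array}
\]
For example, for $E_{8(-24)}$ exactly $26$ of the $248$ MV cycles in the adjoint
representation are rational, and $52$ of the $3875$ in $V(\varpi_1)$. Every tensor
product multiplicity of $F_4$ counts an explicit subset of the MV polytopes which compute
the corresponding multiplicity of $E_8$.

\end{document}
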